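# Nonlinear Recoil Theory for Electron Escape in a Parallel Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape of an electron from a 2-d electron fluid on helium is treated in a parallel magnetic field of any strength, keeping the dynamics of the plasmons and their full nonlinear coupling to the electron. The oscillating integral over the lateral motion is bounded on both sides by one complex trajectory, with an explicit error. At zero temperature we obtain the critical field $B_c$ for every barrier width. For wide barriers we obtain the tunneling exponent in closed form at all $B<B_c$. Plasmon emission sustains tunneling at fields where both the adiabatic and the harmonic approximation forbid it, and the exponent diverges as $(B_c-B)^{-2}$. The term linear in temperature is found at all fields. It contains the mass $3m/2$, and its known weak-field coefficient is multiplied by $2/3$ for narrow barriers and by $3/2$ for wide ones.

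PACS numbers: 73.40.Gk; 73.20.Mf; 03.65.Sq

An electron that tunnels away from a 2-d layer across a magnetic field picks up a lateral momentum proportional to the distance travelled. The escape rate depends exponentially on how much of this momentum it can pass to the electrons left behind. A strong, temperature dependent suppression of the rate has been observed on helium [1]. Ao [2] derived a Hamiltonian in which the escaping electron is coupled nonlinearly to the plasmons of the layer. For a parallel field he dropped the plasmon dynamics and found an exponent quadratic in the field and linear in temperature. The same approximation gives a critical field above which there is no escape at zero temperature [3]. Sharpee, Dykman and Platzman [4–6] showed that the recoil of the layer cannot be dropped. They solved the problem at all fields for a harmonic Wigner crystal and a barrier narrower than the electron spacing. They expected the result to approximate a fluid too, but gave no error bound. Momentum transfer to ripplons has also been studied [7]. Beyond the harmonic approximation the action is complex, and a saddle point needs justification, since interference can cancel magnetic tunneling altogether [8].

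In the present paper we treat the Hamiltonian of Ref. [2] without either approximation. We first prove the saddle-point formula for the lateral motion, eq. (12), and bound the error of the harmonic approximation. We then find the critical field, eq. (23), the wide-barrier exponent at all fields, eq. (32), and the temperature dependence, eq. (35).

We consider rare, independent escape events, neglect exchange, and take the field $B$ along the $x$ axis. With $b=|e|B/c$ and $\mathbf r=(x,y)$, the Hamiltonian is [2]

$$
H=\frac{p_x^2+(p_y+bz)^2+p_z^2}{2m}+V_A(z)+\int_{k<k_c}\! d^2k\sum_{j=1,2}\left[\frac{p_j^2}{2m}+\frac{m\omega_k^2}{2}\Big(q_j-\frac{\lambda e^{-kz}c_j}{m\omega_k^2}\Big)^2\right], \tag{1}
$$

where $c_1=\cos\mathbf k\cdot\mathbf r$ and $c_2=\sin\mathbf k\cdot\mathbf r$. For density $n$ and image strength $\Lambda$, the parameters are

$$
k_c=2\sqrt{\pi n},\qquad U_c=\tfrac12 e^2(1-4\Lambda)k_c\equiv mv_L^2,\qquad \lambda^2=U_c^2/\pi,\qquad \omega_k=v_L\sqrt{k_ck}. \tag{2}
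$$

Thus $v_L$ is the smallest phase velocity of a plasmon. The thermal pressure term in $\omega_k^2$, of relative size at most $k_BT/U_c$, is omitted. Measured from the metastable level, the adiabatic potential $V_A$ is

$$
U(z)=G-Fz-\frac{e^2\Lambda}{z}-U_c\int_0^1du\,e^{-2k_czu},\qquad G=\Delta+U_c. \tag{3}
$$

Here $F>0$ is the pulling force far from the layer, and $\Delta=e^2\Lambda/2a_B$ is the image binding energy, with $a_B$ the effective Bohr radius. This concave function is positive between two zeros $z_1<z_2$. We ignore the structure of the narrow well and put $U=0$ for $0\le z\le z_1$.

We begin by integrating out the plasmons [2,9]. Paths have the period $\theta=\hbar/k_BT$ in imaginary time. With $g_k=\lambda^2/2m\omega_k$, define the positive measure

$$
d\nu=g_k\,e^{-\omega_kt-kz(\tau)-kz(\tau+t)}\,d\tau\,dt\,d^2k,\qquad t>0, \tag{4}
$$

where $\tau$ runs over one period. Its total weight is at most $U_c\theta$. It is bounded by its value $d\nu_0$ at $z\equiv0$. Since $2g_k/\omega_k^3=m/\pi k_c^2k^2$,

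$$
\int d^2k\int_0^\infty dt\;g_ke^{-\omega_kt}k_y^2t^2=\frac m2. \tag{5}
$$

The weight of a path $z(\tau)$ is $\exp\{-[\int(m\dot z^2/2+U)d\tau+S_z]/\hbar\}$ times a lateral factor. The nonlocal term is

$$
S_z=\frac12\int d\tau\,dt\,d^2k\;g_ke^{-\omega_kt}\big[e^{-kz(\tau+t)}-e^{-kz(\tau)}\big]^2\le\frac12\int m_1(z)\,\dot z^2d\tau . \tag{6}
$$

The bound follows from the Schwarz inequality, with $m_1(z)=2m\int_0^1u\,e^{-2k_czu}du$. The lateral factor is $Z_\nu(f_B)$, where $f_B=(b/\hbar)\int z\,dy$ and, for any real linear functional $f$ of $\mathbf r$,

$$
Z_\nu(f)=\Big\langle \exp\Big\{if-\frac1\hbar\int d\nu\,(1-\cos a)\Big\}\Big\rangle,\qquad a=\mathbf k\cdot[\mathbf r(\tau+t)-\mathbf r(\tau)]. \tag{7}
$$

The brackets denote the Gaussian average over periodic paths of a free particle. We write $Q(f,f')=\langle ff'\rangle$ and $Q(f)=\langle f^2\rangle$, so that $Q(a)\le\hbar k^2t/m$.

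The whole effect of the field is contained in

$$
\Phi[z]=-\hbar\ln\big[Z_\nu(f_B)/Z_\nu(0)\big]. \tag{8}
$$

Setting $\nu=0$ gives the result of Refs. [2,3],

$$
\Phi_0=\frac{b^2}{2m}\left[\int z^2d\tau-\frac1\theta\Big(\int z\,d\tau\Big)^2\right]. \tag{9}
$$

We now evaluate eq. (8) with $\nu$ retained. On an imaginary path $y=i\eta$ the lateral action becomes

$$
I[\eta]=\int\Big(bz\dot\eta-\frac m2\dot\eta^2\Big)d\tau-W[\eta],\qquad W[\eta]=\int d\nu\,(\cosh w-1), \tag{10}
$$

with $w=k_y[\eta(\tau+t)-\eta(\tau)]$. Because $W$ is convex, $I$ is strongly concave in $\dot\eta$. It therefore has a unique maximizer among periodic paths, up to a constant shift. Call the maximum $\Phi_{cl}$. The maximizer obeys

$$
m\dot\eta(s)+p(s)=bz(s)-P,\qquad p(s)=\int_{\tau<s<\tau+t}d\nu\;k_y\sinh w . \tag{11}
$$

The constant $P$ enforces periodicity, and in $p(s)$ the time $\tau$ runs over the whole axis. Physically, $p$ is the momentum carried by the plasmons. We shall show that, for every continuous path $z$ and all values of $B$, $T>0$ and $\hbar$,

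$$
\Phi_{cl}\le\Phi\le\Phi_{cl}+\hbar\delta,\qquad \delta=\frac1{2m}\int d\nu\;k^2t\,|\sinh w|. \tag{12}
$$

Neither $\Phi_{cl}$ nor $\delta$ contains $\hbar$.

The proof combines the complex shift of McBryan and Spencer [10] with the Poisson expansion used for Coulomb gases [11] and polarons [12]. Let $\sigma$ be a finite positive measure on the triples $(\tau,t,\mathbf k)$. Draw Poisson points with intensity $\sigma/\hbar$, and let $\rho$ be the sum of their functionals $a$. Denoting the Poisson average by $\mathsf E$, we have

$$
\exp\Big\{\frac1\hbar\int d\sigma\,(e^{ia}-1)\Big\}=\mathsf E\,e^{i\rho}.
$$

If $\sigma$ is even in $\mathbf k$, then $\rho$ and $-\rho$ are equally likely. This gives the known inequality [11]

$$
Z_\sigma(f)=e^{-Q(f)/2}\,\mathsf E\big[e^{-Q(\rho)/2}\cosh Q(f,\rho)\big]\ge e^{-Q(f)/2}Z_\sigma(0). \tag{13}
$$

In particular $\Phi$ is real, and $0\le\Phi\le\Phi_0$.

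Replace $\cos a$ by $e^{ia}$ in eq. (7), using the evenness of $\nu$, and shift $y\to y+i\eta$. The shift is an identity for each Gaussian term of the expansion in $\nu$, and the expansion converges absolutely because $w$ is bounded. By eq. (11) and the symmetry $k_x\to-k_x$, the terms linear in $\mathbf r$ cancel. What remains is

$$
Z_\nu(f_B)=e^{-\Phi_{cl}/\hbar}D[e^{-w}\nu],\qquad D[\sigma]=\Big\langle\exp\Big\{\frac1\hbar\int d\sigma\,(e^{ia}-1-ia)\Big\}\Big\rangle . \tag{14}
$$

For even $\sigma$ we have $D[\sigma]=Z_\sigma(0)$, which decreases as $\sigma$ increases. Taking the modulus inside the average gives $|D[e^{-w}\nu]|\le D[\nu\cosh w]\le Z_\nu(0)$. This is the first inequality of eq. (12).

For the second, write $e^{-w}\nu=\sigma_0+\sigma_1$, where $\sigma_0=e^{-|w|}\nu$ is even. The remainder $\sigma_1$ equals $2\nu\sinh|w|$ where $w<0$ and vanishes elsewhere. Apply the Poisson expansion to $\sigma_1$ alone, and put $f=\rho-\mathsf E\rho$. Eq. (13) and Jensen's inequality give

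$$
D[\sigma_0+\sigma_1]=\mathsf E\,Z_{\sigma_0}(f)\ge Z_{\sigma_0}(0)\,e^{-\mathsf EQ(f)/2}. \tag{15}
$$

Now $Z_{\sigma_0}(0)\ge Z_\nu(0)$, and $\mathsf EQ(f)=\hbar^{-1}\int d\sigma_1Q(a)\le2\delta$. This completes the proof of eq. (12). The plasmon dispersion was not used, so the result holds for any isotropic set of harmonic modes with bounded $k$ and finite $\nu$.

We can now test the harmonic approximation $\Phi_2$, obtained by replacing $\cosh w-1$ with $w^2/2$. If $e^{-kz}$ is also set to unity, it is a retarded functional of the kind used in Ref. [6]. By the Schwarz inequality and eq. (5), $\int d\nu\,w^2\le(m/2)\int\dot\eta^2d\tau$. Hence

$$
\tfrac23\Phi_0\le\Phi_2\le\Phi_0. \tag{16}
$$

To compare $\Phi_2$ with $\Phi_{cl}$ we need the range of $\eta$. Multiply eq. (11) by $dh(\eta)/ds$, with $h$ nondecreasing, and integrate. The term with $p$ is nonnegative, so

$$
\int h'(\eta)\,(bz\dot\eta-m\dot\eta^2)\,ds\ge0 .
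$$

Let $\mathcal A$ be the set of values taken by $\eta$ at times when $m|\dot\eta|\le bz$. Choose $h'$ to be the distance from $\mathcal A$. The integrand then vanishes when $\eta\in\mathcal A$ and is negative otherwise, so $\eta$ never leaves $\mathcal A$. The length of $\mathcal A$ is at most $(b/m)\int z\,d\tau$. Therefore

$$
|w|\le X\equiv\frac{k_cb}{m}\int z\,d\tau . \tag{17}
$$

The same argument applies to the harmonic maximizer. On this range $\cosh w-1\le\chi w^2/2$, where $\chi=2(\cosh X-1)/X^2$. The plasmons supply at most one third of the harmonic quadratic form. Using $3/(2+\chi)$ times the harmonic maximizer as a trial path, we find

$$
\frac{3}{2+\chi}\,\Phi_2\le\Phi_{cl}\le\Phi_2. \tag{18}
$$

The error $\delta$ is also controlled by $X$. Write $p=K\dot\eta$, where $K(s,s')$ is the integral of $k_y^2(\sinh w/w)\,d\nu$ over intervals containing both $s$ and $s'$. This kernel is symmetric and nonnegative. By eq. (5) its row sums are at most $\epsilon m$, with $\epsilon=\sinh X/2X$.

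For $\epsilon<1$, the function $\mu=(m+K)^{-1}1$ is the fixed point of the contraction $\mu\to(1-K\mu)/m$, so it lies between $0$ and $1/m$. We have $\dot\eta=(m+K)^{-1}bz-P\mu$, and this has zero mean. It follows that $k_c\int|\dot\eta|d\tau\le2X/(1-\epsilon)$. The analogue of eq. (5) with $k^2|k_y|$ in place of $k_y^2$ equals $4mk_c/3\pi$, so $\delta\le4\sinh X/[3\pi(1-\epsilon)]$. In particular,

$$
0.97\,\Phi_2\le\Phi\le\Phi_2+1.3\,\hbar\qquad(X\le1) \tag{19}
$$

at every temperature. For large $X$ the harmonic approximation can fail completely, as we shall see.

We now calculate the escape rate. By eq. (12), the semiclassical action of the vertical motion is the real functional

$$
S[z]=\int\Big(\frac m2\dot z^2+U\Big)d\tau+S_z+\Phi_{cl}. \tag{20}
$$

The field-independent factor $Z_\nu(0)$ lies between $\exp(-\int d\nu\,k^2t/2m)$ and $1$, and belongs to the prefactor. We adopt the standard rule [9] that the rate is proportional to $e^{-S_c/\hbar}$, with $S_c$ the bounce action. At zero temperature $S_c$ is the height of the lowest pass between $z\equiv0$ and the paths of negative action. That is, it is the infimum of $\max S$ over continuous families of paths joining the two. If no path has negative action, there is no escape.

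First we consider $T=0$. Then $z$ vanishes outside a finite interval, $\dot\eta$ is any square integrable function, and $P=0$. The integrals converge because $|w|\le k\|\dot\eta\|_2\sqrt t\le\omega_kt/2+\text{const}$.

Our lower bounds on $S$ follow from one inequality. Let $\eta'=\xi+\zeta$, where $|\dot\xi|\le v_L$, $\zeta$ is bounded, and both $\dot\xi$ and $\zeta$ vanish outside a finite interval. Put $\Omega=\omega_k-k_y\dot\xi$, which is positive for almost all $\mathbf k$. Then

$$
S_z-W[\eta']\ge-\int d\tau\int d^2k\;g_ke^{-2kz}\left[\frac{\cosh2k_y\zeta}{\Omega}-\frac1{\omega_k}\right]. \tag{21}
$$

To see this, note that the left side equals $\int d\tau\,d^2k\,g_ke^{-2kz}/\omega_k-\int d\nu\,e^{w'}$. With $\psi_\pm=e^{-kz\pm k_y\zeta}/\Omega$, the last integrand is

$$
g_k\,\psi_-(\tau)\,\psi_+(\tau+t)\;\Omega(\tau)\,\Omega(\tau+t)\exp\Big(-\int_\tau^{\tau+t}\Omega\,ds\Big).
$$

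Use $\psi_-\psi_+\le(\psi_-^2+\psi_+^2)/2$. In each term, integrate over the endpoint on which $\psi$ does not depend. That integral of $\Omega\exp(-\int\Omega)$ equals one, and eq. (21) follows. The constant contributions from times outside the excursion cancel throughout.

Take $\zeta=0$, use $\xi$ as a trial path in eq. (10), and optimize $\dot\xi$ at each instant. This gives $S\ge\int(m\dot z^2/2+U_B)\,d\tau$, with

$$
\begin{aligned}
U_B(z)&=U(z)+\max_{0\le v\le v_L}\,[bzv-L(v,z)],\\
L(v,z)&=\frac{mv^2}2+U_c\int_0^1du\;e^{-2k_czu}\Big[\big(1-uv^2/v_L^2\big)^{-1/2}-1\Big].
\end{aligned} \tag{22}
$$

There is thus no escape if $U_B\ge0$ everywhere.

Conversely, suppose $U_B(z)<0$ at some height. The maximizing $v$ is below $v_L$, where $\partial_vL$ diverges, and it satisfies $bz=\partial_vL$. Consider a path that stays at this height for a long time $\Theta$, with fixed ramps at both ends. Keep in $W$ only the intervals inside the plateau, and call this part $W_{in}$. Bounding it below by its tangent at $\eta=v\tau$ gives

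$$
\Phi_{cl}\le\int\Big[\frac{(bz-p_{in})^2}{2m}+vp_{in}\Big]d\tau-W_{in}[v\tau],
$$

where $p_{in}$ is the corresponding part of $p$, evaluated at $\eta=v\tau$. Away from the ends, $p_{in}$ approaches $\partial_vL-mv$ from below, and $W_{in}/\Theta\to L-mv^2/2$. By eq. (6), $S_z$ stays bounded. Hence $S\le\Theta U_B(z)+o(\Theta)$, which is negative for large $\Theta$.

Escape therefore occurs if and only if $b<b_c$, where

$$
b_c=\sup_{z>z_2}\;\min_{0<v\le v_L}\frac{L(v,z)-U(z)}{vz}. \tag{23}
$$

Letting $z\to\infty$ shows that $b_c\ge F/v_L$ for every barrier. For the opposite inequality, take $v=v_L$ and use

$$
\int_0^1\frac{e^{-2k_czu}}{\sqrt{1-u}}\,du=2\int_0^1e^{-2k_cz(1-s^2)}ds\le\frac1{k_cz}. \tag{24}
$$

Then $L-U-Fz\le e^2\Lambda/z+U_c/k_cz-\Delta-U_c/2$. Consequently

$$
b_c=F/v_L\qquad\text{if}\quad k_cz_2\ge2\ \text{ and }\ z_2\ge2a_B. \tag{25}
$$

This is a Landau criterion: the electron escapes as long as its drift velocity $v_d=F/b$ exceeds the phase velocity of some plasmon.

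The approximate treatments of eq. (1) miss part of this range. For $z>z_2$ we have $U\ge-F(z-z_2)$. By eq. (16), both $\Phi_0$ and $\Phi_2$ then forbid escape once $b^2\ge3mF/4z_2$. Under the conditions of eq. (25), eq. (3) gives $Fz_2>3U_c/4$, so this field lies strictly below $b_c$.

Next we find $S_c$ itself for a wide barrier, meaning $F\to0$ at fixed $v_d>v_L$. For a constant momentum $p$, define

$$
\kappa^2(z,p)=2m(G-Fz+v_Lp)+(bz-p)^2,\qquad \Sigma(p)=2\int_0^{z_p}\kappa\,dz . \tag{26}
$$

Here $z_p$ is the first zero of $\kappa$, and $\Sigma=\infty$ if there is none. Note that $\Sigma\propto1/F$. We prove by matching bounds that

$$
S_c\big/\min_{p\ge0}\Sigma(p)\to1 . \tag{27}
$$

For the upper bound, let $z$ vanish outside $[0,\Theta]$, and fix $p>0$ and a time $t_0$. Keep in $W$ only intervals that start in $[-t_0,0]$ and end in $[\Theta,\Theta+t_0]$, with $\mathbf k$ in a small patch near $k_c\hat{\mathbf y}$ or in its mirror image. The weight $N$ of one patch is bounded above, and is at least a constant times $e^{-v_Lk_c\Theta}$. Denoting averages over this set by a bar, Jensen's inequality gives, for any $j>0$,

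$$
W\ge Ne^{\bar w}-2N\ge j\bar w-j\ln(j/N)-2N .
$$

Here $\bar w=\bar k_y\int\psi\dot\eta\,d\tau$, where $0\le\psi\le1$, $\psi=1$ on $[0,\Theta]$, and $\psi=0$ outside $[-t_0,\Theta+t_0]$. Choose $j=p/\bar k_y$ and maximize over $\dot\eta$. For any $v'>v_L$, a small enough patch gives

$$
\Phi_{cl}\le\int_0^\Theta\Big[\frac{(bz-p)^2}{2m}+v'p\Big]d\tau+\text{const}. \tag{28}
$$

The constant is independent of $b$ and of the path. For $p=0$ the bound follows directly from $W\ge0$.

Together with eq. (6) and $U\le G-Fz$, this bounds $S$ by a local 1-d action with mass $m+m_1(z)$. Take the family of its zero-energy paths that turn back at increasing heights. Continue the family by dwelling just beyond the turning point, which makes the action negative. Since $m_1$ is integrable, the maximum along this family is at most $\Sigma(p)+O(1)$, with $v'$ in place of $v_L$. Letting $F\to0$ and then $v'\to v_L$ gives the upper half of eq. (27).

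The lower bound is an Agmon-type estimate [13] in the $(z,p)$ plane. Let $p(s)$ be given by eq. (11), so that $\Phi_{cl}=\int[(bz-p)^2/2m+p\dot\eta]\,d\tau-W[\eta]$. Since $p$ is the gradient of the convex functional $W$,

$$
\Phi_{cl}\ge\int\Big[\frac{(bz-p)^2}{2m}+p\dot\xi-\zeta\dot p\Big]d\tau-W[\xi+\zeta].
$$

Fix a large height $\ell$, with $z_1<\ell<z_2$. Where $z\le\ell$, take $\zeta=\dot\xi=0$. Where $z>\ell$, take $\zeta=-(z-\ell)\,\mathrm{sgn}\,\dot p$, and take $\dot\xi=v_L$ if $p>0$ and $\dot\xi=0$ otherwise. There $e^{-2kz}\cosh2k_y\zeta\le e^{-2k\ell}$. Eqs. (21) and (24) now give

$$
S\ge\int_{z>\ell}\Big[\frac m2\dot z^2+\frac{\kappa^2(z,p)}{2m}+(z-\ell)|\dot p|\Big]d\tau . \tag{29}
$$

In this formula $G$ is lowered by $(e^2\Lambda+U_c/k_c)/\ell$. We have also replaced $p$ by $\max(p,0)$, which can only decrease the integrand.

By strong concavity, $p$ depends continuously on the path $z$. Any family leading to negative action therefore has a first member that touches the curve $\kappa=0$, say at height $z_e$. On this member $\kappa^2\ge0$ throughout. Its outgoing and returning halves each cost at least $\int[\kappa|dz|+(z-\ell)|dp|]$.

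Consider the outgoing half, the other being the same with time reversed. Let $p(z)$ be the momentum at the last crossing of height $z$. Let $V(z)$ be the total variation of $p$ from that crossing to the touching point. The cost is then at least

$$
\int_\ell^{z_e}\big[\kappa(z,p(z))+V(z)\big]dz .
$$

To show that a constant $p$ is optimal, write

$$
\kappa^2=(p+mv_L-bz)^2+2m(F-bv_L)(z_*-z),\qquad z_*=\frac{G-U_c/2}{F-bv_L}, \tag{30}
$$

and put $p_*=bz_*-mv_L$. Clearly $z_e\ge z_*$. If $p_*\le0$, the turning point for $p=0$ lies at or below $mv_L/b$. Up to that point $\kappa(z,p)\ge\kappa(z,0)$, so $p=0$ is optimal.

If $p_*>0$, let $p_1$ be the supremum of $p(z)$ over $z_*\le z\le z_e$. For $z\le z_*$ we have $|\partial_p\kappa|\le1$ and $V\ge|p(z)-p_1|$, so the integrand is at least $\kappa(z,p_1)$. When $p_1\ge p_*$, this is at least $\kappa(z,p_*)$, whose turning point is $z_*$. When $p_1<p_*$, eq. (30) gives $\kappa^2(z,p(z))\ge\kappa^2(z,p_1)$ also for $z\ge z_*$, and hence $z_{p_1}\le z_e$.

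In every case $S\ge\min\Sigma-O(\ell)$. Letting $F\to0$ and then $\ell\to\infty$ completes the proof of eq. (27). In this limit the electron emits all its plasmons as it leaves the layer.

It remains to minimize $\Sigma$. Let $v_0=\sqrt{2G/m}$, and put

$$
R^2=m^2(v_d^2-v_0^2)+2mp(v_d-v_L),\qquad p+mv_d=R\cosh\varphi .
$$

Then $\kappa^2=(p+mv_d-bz)^2-R^2$, and

$$
\Sigma=\frac{R^2}b(\sinh\varphi\cosh\varphi-\varphi),\qquad \frac{d\Sigma}{dp}=\frac2b\big[R\sinh\varphi-m(v_d-v_L)\varphi\big].
$$

The derivative is negative as $R\to0$ and positive as $p\to\infty$. It vanishes when

$$
\varphi^2-(\varphi\coth\varphi-1)^2=\frac{v_0^2-v_L^2}{(v_d-v_L)^2}. \tag{31}
$$

The left side is the product of $1-2\varphi/(e^{2\varphi}-1)$ and $2\varphi/(1-e^{-2\varphi})-1$. Both factors are positive and increasing, so the root is unique. At $p=0$ we have $\tanh\varphi=v_0/v_d$. The sign of $d\Sigma/dp$ there shows that the root has $p>0$ exactly when $b>b_1$, where

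$$
b_1=\frac F{v_0}\tanh\varphi_1,\qquad \coth\varphi_1-\frac1{\varphi_1}=\frac{v_L}{v_0}.
$$

The wide-barrier exponent at all fields is therefore

$$
S_c\simeq\frac{m^2}{b}\times
\begin{cases}
v_dv_0-(v_d^2-v_0^2)\,\mathrm{artanh}(v_0/v_d), & b\le b_1,\\[4pt]
(v_d-v_L)^2\,\varphi^2\big(\coth\varphi-\varphi/\sinh^2\varphi\big), & b_1<b<b_c ,
\end{cases} \tag{32}
$$

with $\varphi$ given by eq. (31).

The first line is the exponent of a free electron, whose escape would stop at $b=F/v_0$. The second line is a plasmon-assisted branch. It extends to a field larger by the factor $v_0/v_L=\sqrt{2+2\Delta/U_c}$. Eq. (31) has the form found by Kotova, Perelomov and Popov [14] for ionization in crossed fields. Here the role of the atom is played by the correlation hole, moving at the velocity $v_L$. Near the critical field the left side of eq. (31) tends to $2\varphi-1$, and eq. (32) becomes

$$
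S_c\simeq\frac{(\Delta+U_c/2)^2}{Fv_L}\Big(1-\frac B{B_c}\Big)^{-2}. \tag{33}
$$

Now we discuss low nonzero temperatures, for any field and any barrier width. Fix a path $z$ of finite duration, and let $v=\dot\eta$ be its zero-temperature maximizer. All the estimates below use

$$
e^{|w|}\le\text{const}\cdot e^{\omega_kt/2},\qquad \int d^2k\;g_kk^je^{-\omega_kt/2}=O\big((1+t)^{-2j-3}\big). \tag{34}
$$

We first need the decay of $v$. By eqs. (11) and (34), $\hat v(s)=\sup_{|s'|\ge s}|v(s')|$ is finite. Outside the excursion, $mv=-p$. Split $p(s)$ at $t=|s|/10$. The long intervals contribute $O(|s|^{-4})$. The short ones contribute at most $\hat v(0.9|s|)$ times the integral of $k_y^2t(\sinh w/w)\,d\nu_0$ over intervals containing $s$. By eq. (5) and dominated convergence, this integral tends to $m/2$. For large $s$ we thus have

$$
\hat v(s)\le0.6\,\hat v(0.9s)+O(s^{-4}).
$$

Since $0.6<0.9^4$, it follows that $v=O(|s|^{-4})$. The total displacement $Y=\int v\,ds$ is therefore finite.

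Restrict $v$ to $|s|\le\theta/2$ and continue it periodically. Its mean is $\bar v=Y/\theta+O(\theta^{-4})$. We extend $I$ to periodic velocities of nonzero mean by setting $w=k_y\int_\tau^{\tau+t}v\,ds$. Compared with $T=0$, the only terms that change have $t>\theta/4$, or lie where the velocity is $O(\theta^{-4})$. By eq. (34), both the change in $I$ and its gradient $bz-mv-p$ are $O(\theta^{-4})$.

To restore the periodicity of $\eta$, subtract from the velocity a constant running from $0$ to $\bar v$. Eq. (34) remains valid once $|\bar v|\le v_L/2$. Per unit of this constant, the gradient increases by

$$
m+\int_{\tau<s<\tau+t}d\nu\;k_y^2t\cosh w=\frac{3m}2+\varepsilon(s),
$$

where eq. (5) was used. The remainder $\varepsilon$ is bounded, and $\int|\varepsilon|ds$ over a period is $O(1)$, for two reasons. First, $\nu$ differs from $\nu_0$ only when an endpoint lies in the excursion. Second, $\cosh w-1\le w^2e^{|w|}/2$, and $\int w^2d\tau\le\text{const}\cdot k^2t^2$.

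The subtraction therefore lowers $I$ by $3m\theta\bar v^2/4+O(\theta^{-2})$. It leaves a gradient that differs from a constant by $O(1/\theta)$ in the $L^2$ norm. By strong concavity, the true maximum exceeds this trial value by only $O(\theta^{-2})$. The term $S_z$ changes by $O(\theta^{-7})$. We conclude that

$$
S(T)=S(0)-\frac{m^*Y^2}{2\hbar}\,k_BT+O(T^2),\qquad m^*=\frac32m . \tag{35}
$$

This holds for each path of finite duration, as the bounce is when the width of the well is neglected. Under the usual assumption that the bounce is nondegenerate apart from time translation, its stationarity carries the linear term over to $S_c$.

In a weak field $Y=b\int z\mu\,d\tau$, with $\mu=(m+K)^{-1}1$ as above. For a narrow barrier, $k_cz\to0$, the row sums of $K$ tend to $m/2$, so $\mu\to2/3m$. The linear term is then $2/3$ of that in eq. (9). For a high and long excursion, the row sums vanish along the excursion by dominated convergence, so $\mu\to1/m$ there. The linear term is then $3/2$ of that in eq. (9). The plasmons thus matter even for a slow bounce, because the electron acquires its thermal momentum in the well, where its mass is $m^*$.

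We now discuss the conditions for these effects. Eq. (35) requires $\hbar/k_BT$ to be long compared with both the duration of the bounce and $1/v_Lk_c$. The numbers $m^*$ and $v_L$ depend on the cutoff $k_c$, which is fixed in Ref. [2] by a force balance. The Hamiltonian describes a linearly responding fluid with no perpendicular field. It contains no shear modes, no recoil of a lattice as a whole [5,6], and no ripplons [7]. Each of these can take up momentum above $B_c$ and would round the threshold.

Finally, we comment on experiments. For $n=10^8\,\mathrm{cm^{-2}}$, a triangular barrier of width $10^{-5}$ cm, and a cyclotron frequency equal to the inverse traversal time, eq. (17) gives $X\approx0.5$. Eq. (19) then justifies the harmonic treatment of a plasmon fluid, in line with the expectation of Ref. [6]. We have not fitted the data of Ref. [1], for which lattice recoil is important [6]. At this density the barriers of eq. (25) give $S_c/\hbar$ of order $10^2$. At fixed $k_cz_2$ and $U_c\gg\Delta$ the exponent falls as $n^{-1/4}$, so the plasmon-assisted branch should be sought in much denser layers.
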